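# Quotients by Groupoids: A Short Proof

Claude

*Autonomous unpublished manuscript*

## §1 Introduction and Statement of Results

This note gives a short proof of the following theorem [KeelMori97, 1.1]. The terms are recalled in (1.3) and (1.4).

**1.1 Theorem (Keel–Mori).** *Let $R\rightrightarrows X$ be a flat groupoid of algebraic spaces of finite type over a locally Noetherian scheme $L$, and let $j:R\to X\times X$ be the induced map. Suppose the stabilizer $j^{-1}(\Delta_X)\to X$ is finite. Then there is a map $q:X\to Q$ to an algebraic space of finite type which is both a uniform geometric and a uniform categorical quotient. The space $Q$ is separated when $j$ is finite.*

For a proper group action with finite stabilizer, $j$ is proper and quasi-finite, hence finite. This gives:

**1.2 Corollary.** *A proper action on $X$ of a flat group scheme of finite type, with finite stabilizer, has a separated uniform geometric and uniform categorical quotient.*

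The original proof was streamlined in [Conrad05], [Rydh13] and [Stacks, 0DUK]. These also allow non-Noetherian bases, which we do not. All four proofs depend on a descent theorem: an étale map which preserves stabilizers is pulled back from an étale map of quotients. The recent extension to superstacks [Peng26] follows the same route.

We keep the outline of the later proofs but do without the descent theorem. The étale relation that defines $Q$ is instead written down directly, as a moduli space (6.1). We also need no Hilbert schemes, and no appeal to Artin's theorem on flat groupoids. A fuller comparison is made in §8.

**1.3 Conventions.** All spaces and unmarked products are over $L$. As in [KeelMori97], an algebraic space of finite type is understood to be quasi-separated. The test spaces $Z$ and $Q'$ below are arbitrary. The letter $k$ denotes an algebraically closed field over $L$, and a geometric point is a $k$-point.

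**1.4 Definition.** An $R$-invariant map $q:X\to Q$ is a **categorical quotient** if

- (C) every invariant map from $X$ to an algebraic space $Z$ factors uniquely through $q$.

It is a **geometric quotient** if

- (G) $X(k)/R(k)\to Q(k)$ is bijective for every $k$,
- (US) $q$ is universally submersive, and
- (F) $\mathcal O_Q=(q_*\mathcal O_X)^R$ as étale sheaves.

Either kind of quotient is **uniform** if it remains one after every flat base change $Q'\to Q$.

Here is the plan. Call an open subscheme a *piece* if it is finite over the base. By Hensel's lemma, pieces are parametrized by an étale scheme (§3). Let $\mathcal X=[X/R]$, and let $W\to\mathcal X$ be a flat slice. The pieces of $W$ over $\mathcal X$ that are invariant under stabilizers yield étale charts $\mathcal Y\to\mathcal X$. Each chart has a quotient $S$ given by a ring of invariants (§§4–5).

To glue, we must show that $\mathcal Y\times_{\mathcal X}\mathcal Y$ comes from an étale $S$-scheme. Consider the scheme $F=W\times_{\mathcal X}\mathcal Y$. The points of its fiber over $S$ are the stabilizer orbits in its fiber over $\mathcal Y$. Therefore *the invariant pieces of $F$ over $\mathcal Y$ are the pieces of $F$ over $S$*, and the latter already form an étale $S$-scheme (§6). The rest is formal (§7).

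*Credits.* Slicing, and the use of norms and characteristic polynomials, come from [SGA3, V] and [KeelMori97]. Making charts from a Hilbert scheme is Keel and Mori's idea. The variant with open subschemes appears in Rydh's work and in [Stacks, 04PB]. Stabilizer-preserving covers go back to Deligne; see [Kollár97]. The stack formulation and the gluing pattern are those of Conrad and Rydh. The proof of (4.3) is the usual connectedness argument for Stein factorizations, and (4.4) adapts the henselian argument of [KeelMori97, §5]. To our knowledge, (6.1) and its use in place of the descent theorem are new.

## §2 Groupoids as Stacks

We use flat descent freely, including its effectivity for quasi-affine maps [SGA1, VIII]. Beyond basic facts on schemes and algebraic spaces, we need the following.

**2.1 Zariski's Main Theorem** [Stacks, 03XX, 02LR]. *An algebraic space which is separated and locally quasi-finite over a scheme $S$ is a scheme. If it is also quasi-compact over $S$, it is quasi-affine over $S$.*

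**2.2 Hensel's Lemma** [EGA, IV.18.12.1], [Stacks, 04HF]. *Let $F\to S$ be a separated map of schemes, locally of finite type. Let $s$ be a geometric point of $S$ and $z$ an isolated point of $F_s$. There are an étale neighborhood $(T,t)$ of $s$ and an open subscheme $N\subset F_T$, finite over $T$, with $N_t=\{z\}$.*

**2.3 Flatness** [EGA, IV.11.1.1], [Stacks, 00MF]. *Let $F\to S$ be locally of finite type, with $S$ locally Noetherian. Its flat locus is open and commutes with flat base change. If $F\to S$ is flat and a function $f$ is a nonzerodivisor on a geometric fiber, then $V(f)\to S$ is flat along that fiber.*

By a **stack** we mean an fppf stack in groupoids with representable diagonal and an atlas. Here *representable* means representable by schemes, and an *atlas* is a flat, locally finitely presented surjection from a scheme. We never need a smooth atlas.

A stack has the quotient topology from an atlas. Representable flat maps locally of finite presentation are open, and finite maps are closed. We write $\mathcal Y[k]$ for the set of isomorphism classes of $k$-points of $\mathcal Y$.

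From now on $R\rightrightarrows X$ is as in (1.1), $\mathcal X=[X/R]$, and $X_0\to X$ is an étale cover by a scheme. Maps from $\mathcal X$ to an algebraic space are the same as invariant maps from $X$, and $\mathcal X[k]=X(k)/R(k)$.

**2.4 Lemma.** *$\mathcal X$ is a stack with atlas $X_0$. Its diagonal is quasi-finite and separated, and is finite if $j$ is. For every $x\in\mathcal X(T)$, the group $\operatorname{Aut}(x)$ is finite over $T$.*

*Proof.* Let $I\to X$ be the stabilizer. The diagonal of $j$ is the pullback of the identity section of $I$ along $(r,r')\mapsto r^{-1}r'$, so $j$ is separated. Also $j$ is of finite type, and its nonempty geometric fibers are isomorphic to fibers of $I$. So $j$ is quasi-finite, and quasi-affine by (2.1).

Locally in the fppf topology, the diagonal of $\mathcal X$ is a pullback of $j$, the group $\operatorname{Aut}(x)$ is a pullback of $I$, and $X\to\mathcal X$ is a pullback of a projection $R\to X$. The assertions follow by descent. ∎

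## §3 Pieces

Let $F\to S$ be a separated map of schemes, locally of finite type.

**3.1 Definition.** For an $S$-scheme $T$, a **piece** of $F_T$ is an open subscheme which is finite over $T$. Let $H_{F/S}(T)$ be the set of pieces of $F_T$.

A piece is also closed, so finite unions and differences of pieces are pieces. This has two consequences.

1. The pieces of a geometric fiber are its finite sets of isolated points. By (2.2), each extends to a piece over an étale neighborhood.
2. For pieces $N,N'$ of $F_T$, the image $D(N,N')\subset T$ of their symmetric difference is closed. They have the same pullback along $T'\to T$ exactly when the image of $T'$ avoids $D(N,N')$.

**3.2 Lemma.** *If $F\to S$ is universally open, then $H=H_{F/S}$ is a scheme, étale and separated over $S$.*

*Proof.* By descent, $H$ is an fppf sheaf. The sets $D(N,N')$ are now open as well as closed. So by (2), $H\to H\times_SH$ is an open and closed immersion.

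Let $V=\coprod T$, the union running over pairs of an affine étale $S$-scheme $T$ and a piece of $F_T$. There is a tautological map $V\to H$. For any scheme $T'\to H$, the product $V\times_HT'$ is open in $V\times_ST'$, hence étale over $T'$. It surjects onto $T'$ by (1). Thus $H$ is an algebraic space, étale and separated over $S$. It is a scheme by (2.1). ∎

Note that $F\to S$ was not assumed flat. This will matter in §6.

**3.3 Definition.** A **slice** is a flat map $W\to\mathcal X$, where $W$ is an affine scheme of finite type over an affine open subset of $L$.

For $x\in\mathcal X(T)$, put $W_x=W\times_{\mathcal X}T$. This scheme is flat, separated and finitely presented over $T$, as one checks over $X_0$ using (2.4). The group $\operatorname{Aut}(x)$ acts on it. A piece $N\subset W_x$ is **invariant** if, for every geometric point $t$ of $T$, the automorphisms of $x_t$ preserve the set $N_t$.

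Let $\mathcal H_W(T)$ be the groupoid of pairs $(x,N)$, with $x\in\mathcal X(T)$ and $N\subset W_x$ an invariant piece.

**3.4 Lemma.** *The map $\mathcal H_W\to\mathcal X$ is representable, étale and separated.*

*Proof.* Its pullback along $x\in\mathcal X(T)$ is the subfunctor of invariant pieces in $H_{W_x/T}$. By (3.2), it suffices to show that invariance is an open condition.

So let $N\subset W_x$ be a piece, and put $G=\operatorname{Aut}(x)$. Over $G$ we have the piece $N_G$ and its translate $N'$ by the universal automorphism. Invariance fails exactly over the image of $D(N_G,N')\subset G$ in $T$. This image is closed because $G\to T$ is finite. ∎

## §4 Finite Quotients

**4.1 Definition.** A map $\pi:\mathcal Y\to S$ from a stack to a scheme is a **finite quotient** if $\mathcal O_S=\pi_*\mathcal O_{\mathcal Y}$ and there is a finite locally free surjection $u:U\to\mathcal Y$ with $U$ a scheme finite over $S$.

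Such a $\pi$ is universally closed, and $P=U\times_{\mathcal Y}U$ is finite over $S$. The diagonal $\mathcal Y\to\mathcal Y\times_S\mathcal Y$ is finite, since its pullback $P\to U\times_SU$ is.

The sheaf $\pi_*\mathcal O_{\mathcal Y}$ is the equalizer of $\mathcal O_U\rightrightarrows\mathcal O_P$, viewed as quasi-coherent sheaves on $S$. Hence finite quotients are preserved by flat base change. They are also preserved by disjoint unions.

**4.2 Lemma.** *Let $u:\operatorname{Spec}B\to\mathcal Y$ be finite locally free of constant positive rank, with $\operatorname{Spec}B$ of finite type over an affine open $\operatorname{Spec}\Lambda\subset L$. Then $A=\Gamma(\mathcal Y,\mathcal O)$ is of finite type over $\Lambda$, and $\mathcal Y\to\operatorname{Spec}A$ is a finite quotient.*

*Proof.* We have $A\subset B$. Each $b\in B$ acts on the vector bundle $u_*\mathcal O$ over $\mathcal Y$, and its characteristic polynomial has coefficients in $A$. By Cayley–Hamilton, $B$ is integral over $A$, hence finite over $A$. As $\Lambda$ is Noetherian, the Artin–Tate lemma [AtiyahMacdonald69, 7.8] shows that $A$ is of finite type. Finally, $\pi_*\mathcal O_{\mathcal Y}$ is quasi-coherent with global sections $A$, so it is the structure sheaf. ∎

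**4.3 Lemma.** *For a finite quotient, $\mathcal Y[k]\to S(k)$ is bijective for every $k$. Hence $\pi$ is a universal homeomorphism.*

*Proof.* The map $U\to S$ is finite and $\mathcal O_S\to\mathcal O_U$ is injective. So above each $s\in S(k)$ there is some $z\in U(k)$. Extend $\{z\}$ to a piece $N\subset U_T$ over an étale neighborhood $(T,t)$ of $s$.

The image $u(N)\subset\mathcal Y_T$ is open and closed. It is therefore defined by an idempotent of $\Gamma(\mathcal Y_T,\mathcal O)=\Gamma(T,\mathcal O)$, and so it contains the whole fiber over $t$. Thus every $k$-point of $\mathcal Y$ over $s$ lifts to $N_t=\{z\}$, and is isomorphic to $u(z)$. The last assertion follows because $\pi$ is universally closed. ∎

**4.4 Lemma.** *Let $\pi:\mathcal Y\to Q$ be a map to an algebraic space which becomes a finite quotient over some étale cover of $Q$ by a scheme. Then every map $g:\mathcal Y\to Z$ to an algebraic space factors uniquely through $\pi$.*

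*Proof.* The hypothesis is preserved by étale base change. Uniqueness is étale local on $Q$, and once it is known, local factorizations glue. So we may assume that $\pi:\mathcal Y\to S$ is a finite quotient, and work on étale neighborhoods $(T,t)$ of a geometric point $s$.

Let $y$ be the unique point over $s$ (4.3). Choose an affine étale neighborhood $(Z',z')$ of $g(y)$, lying over an affine open subset of $L$. Since $\Gamma(\mathcal Y_T,\mathcal O)=\Gamma(T,\mathcal O)$, every map $\mathcal Y_T\to Z'$ factors uniquely through $T$. We also have:

$(*)$ *Let $V$ be finite over $T$. Two maps $V\to Z'$ which agree as maps to $Z$, and send all points of $V_t$ to $z'$, are equal after shrinking $T$.*

Indeed, they agree on an open subscheme containing the fiber, and $V\to T$ is closed.

*Uniqueness.* Two factorizations $S\to Z$ both send $s$ to $g(y)$. On a suitable $T$, they lift to maps $T\to Z'$ sending $t$ to $z'$. By $(*)$ we may assume that the lifts agree on $U_T$. Then they agree on $\mathcal Y_T$, and so on $T$.

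*Existence.* The scheme $F=U\times_ZZ'$ is étale and separated over $U$. Every point $v$ of $U_s$ maps to $g(y)$, and the points $(v,z')$ form a piece of $F_s$. Extend it to a piece $N\subset F_T$. Then $N\to U_T$ is finite étale, of degree one along the fiber over $t$. After shrinking $T$ it is an isomorphism, and we get a lift $U_T\to Z'$ of $gu$.

By $(*)$ we may assume that the two pullbacks of this lift to $P_T$ agree. It then descends to $\mathcal Y_T\to Z'$, which factors through $T$. ∎

## §5 Charts

The goal of this section is:

**5.1 Proposition.** *There are slices $W_i$ and open substacks $\mathcal Y_i\subset\mathcal H_{W_i}$ whose images cover $\mathcal X$, such that each $\mathcal Y_i$ has a finite quotient $S_i$ of finite type over $L$.*

The images are open by (3.4). Every nonempty closed subset of $X_0$ contains a point which is closed in its fiber over $L$. So it suffices to cover the image $x\in\mathcal X(k)$ of a given $x_0\in X_0(k)$, where $k$ is an algebraic closure of the residue field of a point $l\in L$.

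**5.2 Lemma.** *There is a slice $W$ with $W_x$ finite and nonempty.*

*Proof.* A small affine neighborhood of $x_0$ is a slice with $W_x\ne\emptyset$. Given such a slice with $\dim W_x>0$, we show how to lower the dimension.

Each $k$-point of $W_x$ maps to a closed point of the fiber $W_l$. Only finitely many map to any one point, since the residue field there is finite over $\kappa(l)$ and the diagonal of $\mathcal X$ is quasi-finite. So we can choose a $k$-point whose image $w$ differs from the images $w_1,\dots,w_n$ of the associated points of $W_x$.

As $w$ is closed in $W_l$, no $w_i$ lies in its closure. By prime avoidance, some function $f$ on $W$ vanishes at $w$ and at no $w_i$. Then $f$ is a nonzerodivisor on $W_x$. For $W'=V(f)$, we get $\dim W'_x<\dim W_x$.

By (2.3), the map $W'\times_{\mathcal X}X_0\to X_0$ has an open flat locus containing the fiber over $x_0$. Put $R_0=X_0\times_{\mathcal X}X_0$. The two preimages of this locus in $W'\times_{\mathcal X}R_0$ coincide, since both are the flat locus over $R_0$. So it descends to an open subset of $W'$, which contains $w$ and is flat over $\mathcal X$. An affine neighborhood of $w$ in this subset is the new slice. ∎

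*Proof of (5.1).* Take $W$ as in (5.2). The whole fiber $W_x$ is an invariant piece, so $y=(x,W_x)$ is a point of $\mathcal H_W$ over $x$.

The universal piece is finite locally free over $\mathcal H_W$. Choose a quasi-compact open neighborhood $\mathcal Y$ of $y$ over which it has constant rank, and write it as $u:U\to\mathcal Y$. Now $U$ is quasi-compact and open in $W\times_{\mathcal X}\mathcal Y$, which is étale and separated over $W$ by (3.4). So $U$ is quasi-affine by (2.1).

By prime avoidance there is a function $b$ on $U$, nonzero at the finitely many points above $y$, such that $U_b$ is affine. Its norm $\operatorname{Nm}(b)$ is a function on $\mathcal Y$. It is nonzero at a point exactly when $b$ is nonzero at every point above it. Replace $\mathcal Y$ by the locus $\operatorname{Nm}(b)\ne0$, which contains $y$. Then $U$ is replaced by a principal open subset of $U_b$, so it becomes affine, and (4.2) applies. ∎

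## §6 The Comparison Theorem

Put $\mathcal Y=\coprod\mathcal Y_i$ and $S=\coprod S_i$. Then $\mathcal Y\to\mathcal X$ is a representable separated étale cover, and $\pi:\mathcal Y\to S$ is a finite quotient. A geometric point $y=(x,N)$ of $\mathcal Y$ has the same automorphisms as $x$, because $N$ is invariant.

Let $W$ be any slice, and put $F=W\times_{\mathcal X}\mathcal Y$. This is a scheme, étale and separated over $W$. Hence $F\to S$ is separated and locally of finite type. It is universally open, because $F\to\mathcal Y$ is flat and finitely presented and $\pi$ is a universal homeomorphism. So $H_{F/S}$ is an étale $S$-scheme by (3.2).

**6.1 Comparison Theorem.** *There is an isomorphism over $\mathcal Y$*
$$\mathcal Y\times_SH_{F/S}\;\simeq\;\mathcal Y\times_{\mathcal X}\mathcal H_W .$$

*Proof.* For $y\in\mathcal Y(T)$ with image $x\in\mathcal X(T)$, consider
$$\phi:\;W_x=F\times_{\mathcal Y}T\longrightarrow F\times_ST .$$
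It is a pullback of the diagonal of $\mathcal Y$ over $S$, so it is finite (4.1).

Suppose $T=\operatorname{Spec}k$. A $k$-point of the source is a $k$-point of $F$ together with an isomorphism of its image in $\mathcal Y$ with $y$. By (4.3), a $k$-point of the target is a $k$-point of $F$ for which such an isomorphism exists. So $\phi$ is surjective, and its fibers on $k$-points are the orbits of $\operatorname{Aut}(y)=\operatorname{Aut}(x)$.

It follows that for any $T$, the preimage under $\phi$ of a piece is an invariant piece. This defines a map from the left side of (6.1) to the right. Both sides are étale over $\mathcal Y$, so it suffices to check that the map is bijective on geometric fibers.

It is injective because $\phi$ is surjective. Conversely, an invariant piece $N\subset W_x$ satisfies $N=\phi^{-1}\phi(N)$. The set $\phi(N)$ consists of finitely many closed points, and its complement $\phi(W_x\setminus N)$ is closed. So $\phi(N)$ is a piece. ∎

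## §7 Proof of Theorem 1.1

*The relation.* Put $\mathcal Y_2=\mathcal Y\times_{\mathcal X}\mathcal Y$ and $F_i=W_i\times_{\mathcal X}\mathcal Y$. By (6.1), $\mathcal Y\times_{\mathcal X}\mathcal Y_i$ is open in $\mathcal Y\times_SH_{F_i/S}$. By (4.3), it is the preimage of an open subscheme $E_i\subset H_{F_i/S}$. So $E=\coprod E_i$ has an étale map $a:E\to S$, and
$$\mathcal Y_2=\mathcal Y\times_{S,a}E\quad\text{via the first projection.}\tag{7.1}$$

In particular $\mathcal Y_2\to E$ is a finite quotient. By (4.4), exchanging the factors of $\mathcal Y_2$ induces an involution $\iota$ of $E$. The map $b=a\iota:E\to S$ is étale, and is induced by the second projection.

We claim that $(a,b):E\to S\times S$ is a monomorphism. It is unramified, so it suffices to prove injectivity on geometric points. By (4.3), these are the isomorphism classes of triples $(x,N,N')$ with $(x,N)$ and $(x,N')$ in $\mathcal Y(k)$. Suppose $(x_1,N_1,N_1')$ and $(x_2,N_2,N_2')$ have the same image. Then there are isomorphisms $\alpha,\beta:x_1\to x_2$ with $\alpha N_1=N_2$ and $\beta N_1'=N_2'$. Since $N_1'$ is invariant under $\beta^{-1}\alpha$, we also have $\alpha N_1'=N_2'$. So the triples are isomorphic.

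The relation $E$ is symmetric by $\iota$. It is reflexive because the diagonal $\mathcal Y\to\mathcal Y_2$ induces a map $S\to E$. By (7.1),
$$\mathcal Y\times_{\mathcal X}\mathcal Y\times_{\mathcal X}\mathcal Y=\mathcal Y_2\times_E(E\times_{b,S,a}E),$$
and this has finite quotient $E\times_{b,S,a}E$. So $\mathrm{pr}_{13}$ induces a map $E\times_{b,S,a}E\to E$, which gives transitivity. Both induced maps exist by (4.4), and they commute with the maps to $S\times S$ by the uniqueness there.

Thus $E$ is an étale equivalence relation, and $Q=S/E$ is an algebraic space.

*The map.* The two pullbacks of $\mathcal Y\to S\to Q$ to $\mathcal Y_2$ agree, so it descends to a map $\mathcal X\to Q$. Let $q:X\to Q$ be the corresponding invariant map. The natural map
$$\mathcal Y\longrightarrow\mathcal X\times_QS\tag{7.2}$$
is an isomorphism. Indeed, its pullback along the cover $\mathcal Y\to\mathcal X$ is $\mathcal Y_2\to\mathcal Y\times_QS=\mathcal Y\times_SE$, which is (7.1).

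*The quotient properties.* Let $Q'\to Q$ be flat, and denote pullbacks by primes. Cover $S\times_QQ'$ by an étale scheme. That scheme is flat over $S$, so by (7.2) the map $\mathcal X'=[X'/R']\to Q'$ becomes a finite quotient over it.

Now (4.4) gives (C). Taking $Z=\mathbb A^1$, over each étale $Q'$-scheme, gives (F). Lemma (4.3) gives (G), and shows that $\mathcal X'\to Q'$ is a universal homeomorphism. Since $X'\to\mathcal X'$ is surjective and universally open, (US) follows.

*Finiteness and separation.* The space $Q$ is locally of finite type over $L$ because $S$ is. It is quasi-compact over $L$ because $q$ is surjective.

Let $U\to\mathcal Y$ be as in (4.1). By (2.4), the composite
$$U\times_{\mathcal X}U\longrightarrow U\times U\longrightarrow S\times S$$
is quasi-compact, and is finite if $j$ is. It factors through a surjection onto $E$. So $E\to S\times S$ is of finite type, and $Q$ is quasi-separated. If $j$ is finite, then $E\to S\times S$ is also universally closed. It is then a proper monomorphism, hence a closed immersion [EGA, IV.18.12.6], and $Q$ is separated. ∎

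## §8 Relations to Earlier Proofs

**8.1 Remark.** The earlier proofs reach an étale relation in two stages. They first obtain a quotient of $\mathcal Y\times_{\mathcal X}\mathcal Y$, or of its groupoid analogue. They then need its maps to $S$ to be étale and the resulting squares to be cartesian.

This is the role of the descent condition and the Boot Strap Theorem in [KeelMori97, 2.4, 6.3, 7.8], and of the results on stabilizer-preserving étale maps in [Conrad05] and [Stacks, 0DUK]. In [Rydh13, §3], both stages rest on effective descent of étale maps along submersions.

Here (6.1) replaces both stages. The scheme $E$ is étale over $S$ by construction, and the descent condition is neither assumed nor proved.

**8.2 Remark.** Three other steps drop out. The representability of Hilbert functors is replaced by (3.2). The separation of orbits by norms is replaced by the idempotent in (4.3). No Zariski gluing of quotients precedes the étale gluing, since all the charts are glued at once in §7.
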